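# Rotation numbers and (1,1) almost L-space knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Binns–Zhou characterization of (1,1) almost L-space knots in $S^3$ and lens spaces. We grade the knot Floer complex by the rotation number of the $\beta$ curve. A dimension count then bounds the Floer rank of every surgery from below in terms of the diagram. The characterization follows without any classification of knot Floer complexes.

## 1. Introduction

We work over $\mathbb F=\mathbb Z/2$. For a rational homology sphere $Y'$, put
$$e(Y')=\tfrac12\big(\dim\widehat{HF}(Y')-|H_1(Y')|\big).$$
Then $Y'$ is an *L-space* if $e(Y')=0$, and an *almost L-space* if $e(Y')=1$. For a knot $K$, let $e(K)$ be the minimum of $e(Y')$ over the nontrivial Dehn surgeries $Y'$ on $K$ that are rational homology spheres. Thus $K$ is an *L-space knot* when $e(K)=0$. It is an *almost L-space knot*, meaning that it has an almost L-space surgery but is not an L-space knot, when $e(K)=1$.

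Let $Y$ be $S^3$ or a lens space, and let $h=|H_1(Y)|<\infty$. Every (1,1) knot $K\subset Y$ has a *standard diagram* $(\Sigma,\alpha,\beta,w,z)$ [R]. Here $\Sigma=\mathbb R^2/\mathbb Z^2$ and $\alpha$ is horizontal. In the annulus $\Sigma\setminus\alpha$, the curve $\beta$ consists of nested *caps* over $w$, nested *cups* under $z$, and *strands* joining the bottom to the top with no horizontal tangent. The caps and cups are the *rainbow arcs*. Orient $\beta$ so that its lifts to $\mathbb R^2$ run from height $-\infty$ to height $+\infty$.

Let $\tilde\alpha$ be the horizontal axis. Up to horizontal translation, $\beta$ has $h$ lifts $\tilde\beta_s$, one for each spin$^c$ structure $s$. We identify $\bigsqcup_s(\tilde\alpha\cap\tilde\beta_s)$ with $\alpha\cap\beta$. The axis cuts each $\tilde\beta_s$ into two rays and finitely many *arcs*, alternately *upper* and *lower*. Each rainbow arc lifts to exactly one arc, but there may be other arcs.

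An arc is *leftward* if it ends to the left of where it starts, and *rightward* otherwise. Let $2\ell$ and $2r$ be the total numbers of leftward and rightward arcs. Both totals are even, by Lemma 6 below.

Following [BZ], the diagram is *virtually almost coherent* if $\min(\ell,r)=1$. It is *strongly almost coherent* if it has at least four rainbow arcs, exactly two of which, $a_1$ and $a_2$, have a given direction, and either

* (a) $a_1$ and $a_2$ share an endpoint, or
* (b) $a_1$ and $a_2$ are connected along $\beta$ by two other rainbow arcs.

**Theorem 1** (Binns–Zhou [BZ]). *For a standard diagram of $K\subset Y$, the following are equivalent.*

1. *$K$ is an almost L-space knot.*
2. *The diagram is virtually almost coherent.*
3. *The diagram is strongly almost coherent.*

### Previous work

Greene, Lewallen and Vafaee [GLV] proved that $K$ is an L-space knot if and only if all caps have the same direction. Lyu and Nie [LN] extended that criterion to $S^1\times S^2$.

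The only earlier proof of Theorem 1 that I know is the original one. It uses [GLV] and Binns's classification of the complexes $CFK^\infty$ of almost L-space knots [B]. It then proceeds by case analyses of turning points and of planar configurations, and by four explicit changes of basis. Zou [Z] has since carried the classification method to the next rank.

### What is new

We replace the classification and the case analyses by one inequality.

**Theorem 2.** *Every standard diagram of $K$ satisfies $e(K)\ge\min(\ell,r)$. Equality holds if $\min(\ell,r)\le1$.*

This gives (1)$\Leftrightarrow$(2) at once, and it also reproves the criterion of [GLV]. The dimension count behind it gives (2)$\Leftrightarrow$(3) as well. Section 2 lists the Floer-theoretic input, all of it foundational. Sections 3–5 prove Theorems 1 and 2.

Binns and Zhou also show that the complex of a (1,1) almost L-space knot is a sum of staircases and one box of side length one. Section 6 deduces this refinement from a general fact.

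**Theorem 3.** *If a standard diagram has caps of both directions, then its knot Floer complex has a box of side length one as a direct summand.*

To my knowledge, Theorems 2 and 3 are new in this generality. Working with arcs in the universal cover comes from [GLV], and following a grading along $\tilde\beta_s$ comes from [BZ]. Our grading is the usual one for graded Lagrangians [S], normalized by Hopf's chord argument [H].

## 2. Standard facts

### The complex

For $x,y\in\tilde\alpha\cap\tilde\beta_s$, let $D(x,y)$ be the unique compactly supported 2-chain in $\mathbb R^2$ whose boundary runs from $x$ to $y$ along $\tilde\beta_s$ and returns along $\tilde\alpha$. These domains are additive: $D(x,y)+D(y,y')=D(x,y')$. Call $D(x,y)$ a *bigon* if it is the image of an orientation-preserving immersion of a disk with convex corners at $x$ and $y$.

The knot Floer complex $C=\bigoplus_sC_s$ is free over $\mathbb F[U,V]$ on $\alpha\cap\beta$, with
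$$\partial x=\sum_{y\,:\,D(x,y)\text{ is a bigon}}U^{n_w}V^{n_z}\,y .$$
Here $n_w$ and $n_z$ count the lifts of $w$ and $z$ in the bigon, with multiplicity [OS2, §6], [GMM]. This complex carries the same information as $CFK^\infty$. The opposite orientation convention replaces $K$ by its mirror, which does not affect our theorems. We use four properties.

* Setting $U=1$ or $V=1$ in $C_s$ computes $HF^-(Y)$ in one spin$^c$ structure. This homology is free of rank one over the remaining polynomial ring.
* Every bigon covers a basepoint, so $\partial C\subset(U,V)C$. Indeed, a bigon has positive Euler measure, and the only regions of the diagram with positive Euler measure are those inside the innermost cap and cup.
* Fix a generator $x_s$ of $C_s$. Give $x$ the *weight* $(n_w,n_z)$ of $D(x,x_s)$, and give $U$ and $V$ the weights $(1,0)$ and $(0,1)$. Then $\partial$ preserves weight.
* Reflection in a vertical line gives a standard diagram of the mirror of $K$. It dualizes $C$ and exchanges $\ell$ with $r$.

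### Surgery

In this subsection $K$ is any knot in any L-space $Y$, with meridian $\mu$, a longitude $\lambda$, and complex $C$. We quote three results of Ozsváth and Szabó.

**Large surgeries** ([OS3, §§4, 6]; see also [HL]). Split $C/UV=\bigoplus_\xi\widehat A_\xi$ by spin$^c$ structure and Alexander grading. For $n\gg0$, the group $\widehat{HF}(Y_{\lambda+n\mu})$ is the sum of the groups $H_*(\widehat A_\xi)$ over $|H_1(Y_{\lambda+n\mu})|$ distinct indices $\xi$. These include every $\xi$ for which $\dim H_*(\widehat A_\xi)\neq1$.

Hence, on large positive surgeries, $e$ takes the constant value
$$e_+=\tfrac12\sum_\xi\big(\dim H_*(\widehat A_\xi)-1\big).\tag{1}$$
On large negative surgeries it takes the corresponding value $e_-$ for the mirror of $K$.

**The exact triangle** ([OS1, §9]). For every longitude $\lambda$,
$$\dim\widehat{HF}(Y_{\lambda\pm\mu})\le\dim\widehat{HF}(Y_\lambda)+\dim\widehat{HF}(Y).$$

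**Rational slopes** ([OS3, §§5, 7]). Surgery on $K$ along a slope at distance $d$ from $\mu$ is a longitudinal surgery on $K\#O\subset Y\#L$. Here $L$ is a lens space with $|H_1(L)|=d$, and $O$ is the core of a Heegaard solid torus. By the Künneth formula, the complex of $K\#O$ consists of $d$ copies of $C$, up to grading shifts.

**Lemma 4.** $e(K)=\min(e_+,e_-)$.

*Proof.* Large surgeries give $e(K)\le\min(e_+,e_-)$.

Suppose that $Y_\lambda$ is a rational homology sphere. Then $|H_1(Y_{\lambda+n\mu})|=|c+nh|$, where $h=|H_1(Y)|$ and $c\ne0$. Let $n$ move away from $0$ in the direction of the sign of $c$. At each step $|H_1|$ grows by $h$, while $\dim\widehat{HF}$ grows by at most $h$. So $e$ never increases, and $e(Y_\lambda)\ge\min(e_+,e_-)$.

For a general slope, apply this to $K\#O$ in the L-space $Y\#L$. The resulting lower bound is $d\min(e_+,e_-)$. ∎

## 3. The rotation number

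Return to a standard diagram, drawn so that $\beta$ crosses $\alpha$ at right angles.

**Lemma 5.** *There is a function $m\colon\alpha\cap\beta\to\mathbb Z$ with the following properties.*

* (a) *$m(x)$ is even exactly when $\beta$ points upward at $x$. The two ends of a strand have the same value of $m$.*
* (b) *$m=0$ at the first and last points where each $\tilde\beta_s$ meets $\tilde\alpha$.*
* (c) *If $D(x,y)$ is a bigon, then $m(y)=m(x)-1$.*

*Proof.* Parametrize a lift of $\beta$ by $\gamma\colon\mathbb R\to\mathbb R^2$, covering $\beta$ once per unit of time. For $t<t'$, let $\theta(t,t')$ be the angle of the chord $\gamma(t')-\gamma(t)$, measured clockwise from the upward vertical. Let $\theta(t,t)$ be the angle of the tangent. The set $\{t\le t'\}$ is simply connected, so we may take $\theta$ to be continuous and real-valued.

When $t'-t$ is large, the chord has positive vertical component. Normalize $\theta$ so that $|\theta|<\pi/2$ there. This determines $\theta$ uniquely, so $\theta(t+1,t'+1)=\theta(t,t')$. Thus $\theta(t,t)/\pi$ descends to a function on $\beta$, independent of the lift. Let $m$ be its restriction to $\alpha\cap\beta$. Part (a) is clear.

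If $\gamma(t')$ is the first point on $\tilde\alpha$, then every chord ending there has positive vertical component. By continuity, $|\theta(t,t')|<\pi/2$ for all $t<t'$. Hence $|m|\le1/2$ at this point, so $m=0$. For the last point, use the chords starting there. This proves (b).

The boundary of a bigon turns counterclockwise through $2\pi$. The two corners contribute $\pi$, and the side on $\tilde\alpha$ contributes $0$. So the side on $\tilde\beta_s$ contributes $\pi$, which proves (c). ∎

From now on, *degree* means $m$, with $U$ and $V$ in degree $0$. By (c), $\partial$ has degree $-1$.

Each arc bounds a bigon with $\tilde\alpha$. So the values of $m$ along $\tilde\beta_s$ form a walk from $0$ to $0$ with steps $\pm1$. For example, the two trefoils give $0,1,0$ and $0,-1,0$. Say that an arc has *level $j$* if the degrees of its ends are $j$ and $j+1$, in either order.

**Lemma 6.**

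* (a) *An arc is leftward if and only if its level is odd.*
* (b) *There are equally many upper and lower arcs of level $j$. Call this number $u_j$, so that $\ell=\sum_{j\text{ odd}}u_j$ and $r=\sum_{j\text{ even}}u_j$.*
* (c) *If $u_j>0$, then some cap and some cup have level $j$.*

*Proof.* An upper arc starts in even degree, and its right end has the larger degree. A lower arc starts in odd degree, and its left end has the larger degree. So the rightward arcs are exactly the steps $2i\to2i+1$ and $2i+1\to2i$. This proves (a).

A closed walk makes the step $j\to j+1$ as often as the step $j+1\to j$. One kind of step is made by upper arcs and the other by lower arcs. This proves (b).

For (c), read $m$ around the closed curve $\beta\subset\Sigma$. By Lemma 5(a), this closed walk changes value only along rainbow arcs. If $u_j>0$, it visits both $j$ and $j+1$, so it makes both kinds of step. ∎

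## 4. The dimension count

Let $H=H_*(C)$, and let $M\subset H$ be its $\mathbb F[U,V]$-torsion submodule. Both are graded by degree and by weight.

**Lemma 7.** *$M$ is finite-dimensional, $U$ and $V$ act nilpotently on it, and $H_j=M_j$ for $j\ne0$.*

*Proof.* First set $U=V=1$ in $C_s$. Filter this complex by assigning to $x$ the signed area of the part of $D(x,x_s)$ below $\tilde\alpha$. A bigon strictly lowers this quantity unless it lies in the upper half-plane, that is, unless it is the half-disk under an upper arc. The upper arcs pair off all generators except the last point on $\tilde\beta_s$. So the associated graded complex has homology $\mathbb F$ in degree $0$, and therefore so does the complex itself.

It follows that the free rank-one module $H_*(C_s|_{V=1})$ lies in degree $0$. Rescaling generators by powers of $V$, according to their weights, gives
$$V^{-1}C\cong C|_{V=1}\otimes_{\mathbb F}\mathbb F[V^{\pm1}].$$
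So $V^{-1}H$ is torsion-free and lies in degree $0$. The same holds for $U^{-1}H$. Hence $H_j$ is torsion for $j\neq0$, and the finitely generated module $M$ is killed by a power of $U$ and by a power of $V$. ∎

**Proposition 8.** *We have $\ell\le e_+$. If $\ell\le1$, then $\dim M=e_+=\ell$, and $u_j\le1$ for all $j\ne0$.*

*Proof.* **Step 1: kernels on $M$.** Let $f\in\{U,V,UV\}$, and take the long exact sequence of
$$0\to C\xrightarrow{\,f\,}C\to C/f\to0.$$
For $j\ne0$, the space $H_j=M_j$ is finite-dimensional, so the kernel and cokernel of $f$ on it have equal dimension. Therefore
$$\dim H_j(C/f)=\dim\ker(f|M_j)+\dim\ker(f|M_{j-1})\qquad(j\ne0).\tag{2}$$
Summing over odd $j$ gives
$$\dim H_{\rm odd}(C/f)=\dim\ker(f|M).\tag{3}$$

Each summand $\widehat A_\xi$ of $C_s/UV$ has one basis element, $U^ix$ or $V^ix$, for each generator $x$ of $C_s$. Its Euler characteristic is therefore $1$. So (1) and (3) give
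$$e_+=\dim H_{\rm odd}(C/UV)=\dim\ker(UV|M).$$

**Step 2: arcs count cyclic summands.** Over the principal ideal domain $\mathbb F[U]$, the graded complex $C/V$ splits into copies of $\mathbb F[U]$ and two-term complexes
$$\mathbb F[U]\xrightarrow{\,U^n\,}\mathbb F[U].$$
Each $n$ is positive, because $\partial C\subset(U,V)C$. By (2), the single copies of $\mathbb F[U]$ all lie in degree $0$. Say there are $h'$ of them, and $c_j$ two-term complexes in degrees $j+1$ and $j$.

Count the generators using this splitting, and again using their pairing by upper arcs:
$$h'+(1+t)\sum_jc_jt^j=\sum_xt^{m(x)}=h+(1+t)\sum_ju_jt^j.$$
Setting $t=-1$ gives $h'=h$, and hence $c_j=u_j$. So for $j\ne0$, the module $H_j(C/V)$ is a sum of $u_j$ nonzero cyclic modules. The same holds for $C/U$. Combining this with Step 1,
$$\ell\le\dim H_{\rm odd}(C/V)=\dim\ker(V|M)\le\dim\ker(UV|M)=e_+.$$
Also, (2) gives $u_j\le\dim H_j(C/V)\le\dim M$ for $j\ne0$.

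**Step 3: equality.** If $\ell=0$, then $H_{\rm odd}(C/V)=0$. The nilpotent map $V$ is then injective on $M$, so $M=0$ and $e_+=0$.

Suppose $\ell=1$, and let $j$ be the odd level with $u_j=1$. Then $H_{\rm odd}(C/V)=\mathbb F[U]/U^n$, and the differential of $C/V$ from degree $j+1$ to degree $j$ is divisible by $U^n$. By Lemma 6(c) there is a cap of level $j$. It contributes a matrix entry $U$ to this differential, so $n=1$. The cup of level $j$ gives the same conclusion for $C/U$. By (3),
$$\dim\ker(V|M)=\dim\ker(U|M)=1.$$

Split $M$ by the first coordinate of the weight. The nilpotent map $V$ preserves each piece, so every nonzero piece contributes to its kernel. Hence there is only one nonzero piece. Since $U$ changes the first coordinate, it acts on $M$ by zero. Thus $M=\ker(U|M)$ is one-dimensional, and $e_+=1$. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Apply Proposition 8 to the diagram and to its reflection. We get $\ell\le e_+$, with equality if $\ell\le1$, and $r\le e_-$, with equality if $r\le1$. Now use Lemma 4. ∎

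In particular, $e(K)=0$ if and only if $\min(\ell,r)=0$. By Lemma 6, this says that all caps have the same direction, which is the criterion of [GLV].

*Proof of Theorem 1.* **(1)$\Leftrightarrow$(2).** By Theorem 2, $e(K)=1$ if and only if $\min(\ell,r)=1$.

**(2)$\Rightarrow$(3).** After reflecting, assume $\ell=1\le r$. There are two leftward arcs, one upper and one lower, and they have the same odd level. They lie on the same lift, because the walk along each lift is closed.

This walk stays in $\{0,1\}$ until the first leftward arc takes it to $2$ or $-1$. The arcs between the two leftward arcs are rightward, so they all have the same level $j\in\{2,-2\}$. Their number is even, because upper and lower arcs alternate. It is at most $2u_j\le2$, by Proposition 8. So the two leftward arcs are consecutive, or are connected by two other arcs.

Each level involved has just one upper and one lower arc. By Lemma 6(c), all these arcs are therefore rainbow arcs. Finally, $r\ge1$ gives a rightward cap and a rightward cup, so there are at least four rainbow arcs.

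**(3)$\Rightarrow$(2).** After reflecting, assume that $a_1$ and $a_2$ are the leftward rainbow arcs. The other rainbow arcs are rightward, so $r\ge1$. Let $P\subset\beta$ be the path of two or four rainbow arcs given by (a) or (b), and let $P'$ be the closure of its complement in $\beta$.

Along $P'$, the value of $m$ changes only across rightward rainbow arcs, and these have even level. The first intersection point on a lift is the end of a ray, so it is not interior to $P$. Thus $P'$ contains a point with $m=0$. It follows that $m\in\{0,1\}$ throughout $P'$.

A leftward arc has odd level, so one of its ends has $m\notin\{0,1\}$. That end is interior to $P$, so the arc is the lift of a rainbow arc of $P$. Hence it is the lift of $a_1$ or $a_2$, and $\ell=1$. ∎

## 6. The box summand

The *box of side length one* is the complex $B$ with generators $p_0,p_1,p_2,p_3$ and
$$\partial p_3=Up_1+Vp_2,\qquad\partial p_1=Vp_0,\qquad\partial p_2=Up_0,\qquad\partial p_0=0.$$
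It is the Koszul complex of $(U,V)$. In particular it is self-dual, and $H_*(B)=\mathbb F$.

*Proof of Theorem 3.* **Two bigons.** Take the innermost pair of adjacent caps with opposite directions. Let $Q$ be the region between them, and let $W$ be the half-disk under the outer one.

Cut $\Sigma$ along $\beta$ to get an annulus. The caps inside $W$ all have the same direction, so their undersides lie on one boundary circle $\partial_0$ of this annulus. Thus every region of $W$ other than $Q$ meets $\partial_0$. The region $Q$ is a band joining the other boundary circle to itself, so it cuts off a disk $Z$ disjoint from $\partial_0$.

The disk $Z$ is a bigon bounded by an $\alpha$-edge of $Q$ and a segment of $\beta$. It shares no region with $W$. So it misses $w$, and therefore contains $z$, exactly once.

Lift $W$ and $Z$ to the plane so that they meet along that edge, on $\tilde\alpha$. Since $B$ is self-dual, we may reflect and assume that it is the left edge of $Q$. Then $W=D(a,b)$ and $Z=D(b,d)$, where $b<d<a$ on $\tilde\alpha$ and $b,d$ are adjacent intersection points.

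**Claim.** *The only generator $y$ such that $Uy$ appears in $\partial a$ and $Vd$ appears in $\partial y$ is $y=b$.*

Given such a $y$, put $E=D(a,y)$. By additivity,
$$0\le E\le D(a,d)=W+Z\le1.$$
The two sides of a domain with multiplicities $0$ and $1$ cannot cross, since three different multiplicities would occur around a crossing. So $E$ and $W+Z$ are embedded disks. The latter occupies a single quadrant at $a$, so the sides of $E$ leave $a$ along the sides of $W$. In particular $y<a$, and the $\beta$-side of $E$ contains $b$.

This side cannot contain the whole $\beta$-side of $Z$, since $E$ would then contain the adjacent region holding $z$. So $y$ is interior to the $\beta$-side of $W+Z$, and hence is not on its $\alpha$-side $[d,a]$. Thus $y\le b$, and the $\alpha$-side of $E$ also contains $b$. The sides of $E$ meet only at their ends, so $y=b$. This proves the claim.

**The splitting.** Write $\partial a=Ub'+Vc'$ with $b'$ and $c'$ homogeneous. From $\partial^2=0$ we get $\partial b'=Vd'$ and $\partial c'=Ud'$ for some cycle $d'$. So there is a homogeneous chain map $F\colon B\to C$ sending $p_3,p_1,p_2,p_0$ to $a,b',c',d'$. The coefficient of $d$ in $d'$ counts the generators $y$ in the claim, so it equals $1$.

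The same construction gives a homogeneous chain map $B\to C^*$ sending $p_3$ to the dual generator $d^*$. Its dual is a chain map $G\colon C\to B^*\cong B$, and the coefficient of $p_0$ in $G(x)$ is the coefficient of $d$ in $x$.

Hence $GF$ is homogeneous and fixes $p_0$. It therefore preserves degree and weight, and so sends each $p_i$ to $p_i$ or to $0$. Since it commutes with $\partial$, it is the identity. Thus $B$ is a direct summand of $C$. ∎

**Corollary 9** ([BZ]). *The complex of a (1,1) almost L-space knot is the direct sum of one box of side length one and one staircase for each spin$^c$ structure. The staircases all have the same sign.*

*Proof.* After reflecting, assume $\ell=1\le r$. There are caps of both directions by Lemma 6, so $C=B\oplus\bigoplus_sC'_s$ by Theorem 3. Since $\dim M=1$ and $H_*(B)=\mathbb F$, each $H_*(C'_s)$ is torsion-free and lies in degree $0$.

This module has rank one and is graded by weight, so it is isomorphic to a monomial ideal. Write the minimal generators of the ideal as $U^{a_i}V^{b_i}$, with $a_0>\dots>a_k$ and $b_0<\dots<b_k$. Since $\partial C'_s\subset(U,V)C'_s$, the complex $C'_s$ is the minimal free resolution of this ideal. That resolution is the staircase
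$$\partial x_i=V^{\,b_i-b_{i-1}}\,y_{i-1}+U^{\,a_{i-1}-a_i}\,y_i\qquad(1\le i\le k).\qquad∎$$
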